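# Non-Punctual Multi-Variable TPTL is Decidable, and its Future Fragment is 2EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a notion of non-punctuality for Timed Propositional Temporal Logic (TPTL) with any number of freeze variables. Upper and lower bounds may be mixed freely, provided that no chain of constraints has constants that cancel exactly. The resulting logic $\mathrm{TPTL}^{np}$ contains MITL, non-adjacent 1-TPTL and unilateral TPTL. Every TPTL formula falls into it after an arbitrarily small change of its constants. We prove that its satisfiability problem is 2EXPSPACE-complete over finite and over infinite timed words. Satisfiability remains decidable with past modalities, and for the corresponding fragment of first-order metric logic: both have exactly the expressive power of MITL with past and rational constants. Finally, for any given set of constants and quantifier depth, the absence of cancelling chains is also necessary for decidability.

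## 1 Introduction

Metric Temporal Logic (MTL) and TPTL [4] add real time to LTL in two different ways. MTL attaches an interval to each modality. TPTL stores the current time stamp in a clock $x$ by a freeze quantifier $x.\varphi$, and later compares it with the present time $T$. For example,

$$\varphi_k=\mathsf G\,x.\big(a\to \mathsf F\,y.(b\wedge T-x\le 2\wedge \mathsf F(b'\wedge T-y\le 2\wedge T-x\ge k))\big)$$

asks that every $a$ be followed by a $b$ and then a $b'$, each step taking at most two time units and the two together at least $k$. We use the pointwise semantics. The names TPTL and MITL denote future logics, and "+Past" adds the Since modality.

Satisfiability of TPTL over dense time is undecidable [4]. For MTL, Alur, Feder and Henzinger [2] identified punctuality as the obstacle: banning singular intervals gives the EXPSPACE-complete logic MITL. With freeze quantifiers this ban is not enough, because an exact distance can be assembled from inequalities. For instance, $\varphi_4$ places $b$ exactly two time units after $a$. Allowing only strict inequalities does not remove the difficulty either [6].

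Two remedies are known. The first measures all distances from one point, as in the logic Q2MLO [7] and in non-adjacent 1-TPTL [14]. The second is due to Krishna, Madnani, Majumdar and Pandya [13]. They allow many clocks but require the open constraints of each subformula to be all upper bounds or all lower bounds. This *unilateral* logic $\mathrm{TPTL}^{0,\infty}$ is PSPACE-complete. With past, it is as expressive as MITL with past and Pnueli modalities [8]. The authors of [13] also observe that non-adjacency fails for two clocks. To our knowledge, no decidable notion of non-punctuality was available that covers a formula such as $\varphi_3$, which combines an upper bound on one clock with a lower bound on another.

We propose such a notion. We add up the constants along chains of constraints, counting upper bounds positively and lower bounds negatively, and forbid the sum $0$. Thus $\varphi_4$ is excluded because $2+2-4=0$, while $\varphi_3$ is allowed. Our results are as follows.

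1. Satisfiability of $\mathrm{TPTL}^{np}$ is 2EXPSPACE-complete (Theorem 5).
2. $\mathrm{TPTL}^{np}$+Past and the first-order logic $\mathrm{FO}^{np}$ translate effectively into MITL+Past with rational constants, and are therefore decidable (Theorem 9). No restriction is placed on quantifier alternation or on the timed words.
3. Relaxing the non-zero bounds of an *arbitrary* TPTL+Past or first-order formula by a sufficiently small $\varepsilon$ puts it in these fragments (Proposition 3).
4. For every finite set of constants and every quantifier depth, cancellation is exactly what separates the decidable from the undecidable cases (Theorem 14).

The main difficulty is that clock valuations can no longer be discarded by dominance, as they are in [13]. When bounds of both kinds are present, arbitrarily many valuations may be incomparable. We show instead that each time unit can be cut into boundedly many cells, so that a clock only has to remember its cell. The bound comes from Jecker's Ramsey theorem for monoids [11].

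The first-order result uses quantifier elimination for monotone relations, an idea due to Fortin [5]. What we add is the accounting of weights, and a proof that cycles of non-zero weight are MITL-definable. Subdividing intervals with rational constants in order to count is familiar from [10].

Section 2 defines the logics. Section 3 treats satisfiability and Section 4 expressiveness. Section 5 concludes, and the appendices contain the two hardness proofs.

## 2 Preliminaries

**Timed Words.** A timed word over a finite alphabet is a non-empty sequence $\rho=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ with $0\le\tau_1\le\tau_2\le\cdots$. Infinite words are non-Zeno. All results hold for finite words and for infinite words.

**TPTL.** Formulae of TPTL+Past are given by

$$\varphi::=a\mid\top\mid T-x\lhd c\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf S\,\varphi\mid x.\varphi,$$

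where $\lhd\in\{<,\le\}$ and $c\in\mathbb Q$. At position $i$ and under a valuation $\nu$, the constraint means $\tau_i-\nu(x)\lhd c$, and $x.\varphi$ evaluates $\varphi$ with $\nu(x)$ set to $\tau_i$. Lower bounds are negated upper bounds. The modalities are strict, $\mathsf F\varphi=\top\,\mathsf U\,\varphi$ and $\mathsf G\varphi=\neg\mathsf F\neg\varphi$. A word satisfies a closed formula if its first position does.

MITL+Past has the modalities $\mathsf U_I,\mathsf S_I$ for non-singular intervals $I$ with rational endpoints, possibly unbounded.

**Size.** The size $|\varphi|$ is the length of $\varphi$, with constants in binary. The *freeze depth* is the maximal nesting of freeze quantifiers.

### 2.1 Multi-clock TPTL without punctuality: $\mathrm{TPTL}^{np}$

A *weight* is a rational number or the symbol $\circ$, read "untimed". We put $\circ+s=s+\circ=s$ and $-\circ=\circ$. A constant $c$ has weight $[c]=c$ if $c\neq0$, and $[0]=\circ$. Hence the number $0$ can arise as a weight only by cancellation.

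**Definition 1.** Each formula $\psi$ has a finite set $\mathcal E(\psi)$ of weighted edges between $T$ and its free clocks. An edge $p\xrightarrow{s}q$ records that $\psi$ may bound $q$ from above by $p+s$.

1. Letters and $\top$ have no edges. The constraint $T-x\lhd c$ has the edge $x\xrightarrow{[c]}T$.
2. Negation reverses every edge and negates its weight.
3. Conjunction takes the union.
4. $\mathsf U$ and $\mathsf S$ take the union. For every two edges $x\xrightarrow{s}T\xrightarrow{s'}y$ in it, they also add $x\xrightarrow{s+s'}y$. Here $x=y$ is allowed.
5. The quantifier $x.$ renames $x$ to $T$ and then deletes the edges from $T$ to $T$.

A closed formula is *non-punctual* if none of its subformulae has an edge of weight $0$. The non-punctual formulae form $\mathrm{TPTL}^{np}$ and $\mathrm{TPTL}^{np}$+Past.

The condition is decidable and preserved by Boolean operations. In a closed formula of freeze depth $d$, each weight is a sum of at most $2^d$ signed constants. For positive $k$, the weights occurring in $\varphi_k$ are, up to sign, $2$, $k$, $2-k$ and $4-k$.

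**Remark 2.** The definition covers the earlier fragments.

- An MITL modality with interval $\langle l,u\rangle$ contributes $u$, $-l$ and $u-l$.
- With one clock, a weight $0$ requires the same non-zero constant to be an upper and a lower bound under one quantifier. Non-adjacency [14] forbids this.
- In $\mathrm{TPTL}^{0,\infty}$, all numerical weights of a subformula have the same sign.

### 2.2 The first-order counterpart: $\mathrm{FO}^{np}$

FO is first-order logic over positions, with atoms $a(x)$, $x<y$ and $\tau_y-\tau_x\lhd c$. Its edges join free variables:

- The atom $x<y$ has the edge $y\xrightarrow{\circ}x$, and $\tau_y-\tau_x\lhd c$ has the edge $x\xrightarrow{[c]}y$.
- Boolean operations are treated as above.
- The quantifier $\exists z$ adds $x\xrightarrow{s+s'}y$ for all $x\xrightarrow{s}z\xrightarrow{s'}y$ with $x,y\ne z$, and then deletes the edges at $z$.

$\mathrm{FO}^{np}$ consists of the formulae in which no subformula has an edge of weight $0$. Loops are never composed, so subformulae with one free variable do not interact with their context. In quantifier depth $d$, a weight again has at most $2^d$ summands.

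For a formula $\varphi$ in negation normal form, let $\varphi^\varepsilon$ be obtained by raising each non-zero upper bound by $\varepsilon$ and lowering each non-zero lower bound by $\varepsilon$.

**Proposition 3.** *Let $\varphi$ be any closed TPTL+Past formula of freeze depth $d$, or any FO formula of quantifier depth $d$, with integer constants. If $\varepsilon$ is rational and $0<|\varepsilon|<2^{-d}$, then $\varphi^\varepsilon$ is non-punctual.*

*Proof.* Up to sign, each numerical weight is an integer plus $m\varepsilon$ with $1\le m\le2^d$. This is not an integer. ∎

**Proposition 4.** *$\mathrm{TPTL}^{np}$+Past translates into $\mathrm{FO}^{np}$.*

*Proof.* Use the standard translation, with a variable $t$ for the current position. A freeze quantifier substitutes $t$ for its clock, and $\psi_1\mathsf U\psi_2$ becomes

$$\exists j\,\big(t<j\wedge\psi_2(j)\wedge\neg\exists k\,(t<k<j\wedge\neg\psi_1(k))\big).$$

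The order atoms contribute only $\circ$-edges among $t,j,k$. Eliminating $k$ and $j$ therefore either moves the endpoint $T$ of an edge to $t$, or joins an edge into $T$ with an edge out of $T$ as in rule 4. The case of $\mathsf S$ is symmetric. By induction, every numerical weight in the translation is, up to sign, a weight in the original formula. ∎

## 3 Satisfiability Checking for $\mathrm{TPTL}^{np}$

**Theorem 5.** *Satisfiability checking for $\mathrm{TPTL}^{np}$ is 2EXPSPACE-complete.*

Hardness is proved in Appendix A. For membership we proceed in two steps. First, we show that clock values can be rounded to doubly exponentially many cells per time unit. Second, we construct a timed automaton that guesses the cells.

### 3.1 Pre-processing

Scale the constants to integers, and rename clocks so that a quantifier at nesting level $m$ binds $x_m$. Constraints with a negative constant have a fixed truth value and are removed.

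To remove the constant $0$, extend each letter by a bit $Z$ saying that the event has the same time stamp as its predecessor. A timed automaton can verify this bit. The clocks for which no time has elapsed are always the $m$ innermost ones, for some $m$. Let $\psi^m$ be the version of $\psi$ for this situation. In it, constraints with constant $0$ become $\top$ or $\bot$. We put $(x.\psi)^m=x.\psi^{m+1}$ and $(\psi_1\mathsf U\psi_2)^0=\psi_1^0\,\mathsf U\,\psi_2^0$, and for $m>0$,

$$(\psi_1\mathsf U\psi_2)^m=(Z\wedge\psi_1^m)\,\mathsf U\,\Big((Z\wedge\psi_2^m)\vee\big(\neg Z\wedge(\psi_2^0\vee(\psi_1^0\wedge\psi_1^0\,\mathsf U\,\psi_2^0))\big)\Big).$$

This creates no new edges and only polynomially many distinct subformulae. Finally, pass to negation normal form, using the dual of $\mathsf U$.

Call the result $\varphi$. Let $n$ be its number of distinct subformulae, counting those at different levels as distinct. Let $d$ be its freeze depth and $M$ its largest constant. All constants are now positive integers, and $n,d,\log M$ are polynomial in the input size.

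**Split clocks.** We give each clock $x$ two real values. Upper-bound constraints read $x^+$, and lower-bound constraints read $x^-$. A freeze quantifier sets both to the current time. Truth is then non-decreasing in each $x^+$ and non-increasing in each $x^-$.

**Cells.** Let $\Pi$ cut $\rho$ into consecutive finite factors, called *cells*. We write $\rho\models_\Pi\varphi$ if $\varphi$ holds when every freeze quantifier sets $x^+$ to the first, and $x^-$ to the last, time stamp of the current cell. By monotonicity, $\rho\models_\Pi\varphi$ implies $\rho\models\varphi$, and it remains true when $\Pi$ is refined.

### 3.2 Bounding the Number of Cells

#### 3.2.1 Intuition

Call the interval $[r,r+1)$ *row* $r$, and put $\mathrm{row}(t)=\lfloor t\rfloor$.

- **Observation 1.** The exact value of a clock matters in comparisons with another value of nearly the same fractional part. The edges tell us in which rows this can happen.
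- **Observation 2.** Non-punctuality excludes such a comparison within one row. So the two copies of a freshly frozen clock can be moved separately.
- **Observation 3.** The value can also matter because of the letters that occur near that fractional part in other rows. This effect disappears in the middle of a long stretch where those rows repeat the same idempotent behaviour. Any sufficiently long sequence of intervals contains such a stretch.

#### 3.2.2 Bounding Lemma

**Links.** A *configuration* $(\psi,i,\nu)$ consists of a subformula, a position and a split valuation. Its *coordinates* are the $x^+$, the $x^-$, and $T=\tau_i$. We read an edge of $\psi$ as leaving $x^+$ or $T$, and entering $y^-$ or $T$. Its two ends are *linked* if its weight equals the row of the target minus the row of the source. By non-punctuality, **coordinates in the same row are never linked**.

**Types.** Let $\beta\in\{0,1\}^n$ assign truth values to the subformulae at a position. Let $\alpha$ assign truth values to the constraints. From a letter, $\alpha$ and $\beta$, we compute a vector for the preceding position in the usual way. Temporal operators use their one-step unfolding, and freeze quantifiers are ignored. This computation is monotone in $\alpha$ and $\beta$.

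Each letter thus acts on triples $(\alpha,\beta,\text{flag})$: it keeps $\alpha$, updates $\beta$ and sets the flag to $1$. The *type* of a finite word is the composite of these maps, from right to left. Types are maps on a set of at most $2^{2n+1}$ points. The flag ensures that only the empty word has the type of the empty word.

**Blocks.** Fix numbers $0\le\theta_0<\dots<\theta_B\le1$. For $0\le b<B$, *block* $b$ of row $r$ consists of the events with times in $[r+\theta_b,r+\theta_{b+1})$. A real number has *index* $b$ if its fractional part is in $[\theta_b,\theta_{b+1})$. Its index is $-1$ if the fractional part is below $\theta_0$, and $B$ if it is at least $\theta_B$. A row is *uniform* if its $B$ blocks all have the same idempotent type.

Put $W=2^dM$, which bounds the absolute value of every weight. Put $D_{-1}=0$ and $D_e=(2d+1)(2D_{e-1}+1)+1$.

**Lemma 6 (Sliding).** *Let $\psi$ have freeze depth at most $e$. Let $\nu,\nu'$ differ only in one clock coordinate $u$, whose two values lie in row $r$ and have indices in $[b_1,b_2]$. Suppose that*

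- *$D_e\le b_1\le b_2<B-D_e$,*
- *all rows within distance $(e+1)W$ of $r$ are uniform, and*
- *no coordinate linked to $u$ in $(\psi,i,\nu)$ has its index in $[b_1-D_e,\,b_2+D_e]$.*

*Then $\psi$ has the same truth value at $i$ under $\nu$ and $\nu'$.*

*Proof.* We use induction on $e$, and write $D=D_e$, $D'=D_{e-1}$. Negation exchanges the two copies of each clock, reverses edges and preserves uniformity. So we may assume $u=x^+$.

Call a subformula of $\psi$ a *top* subformula if it is reached without entering the body of a freeze quantifier. Call row $r'$ *critical* if $\mathcal E(\psi)$ contains $x\xrightarrow{r'-r}T$.

A top constraint or top freeze formula has the same value at a position $k$ under $\nu$ and $\nu'$, unless

$$(\ast)\qquad\tau_k\text{ lies in a critical row and has its index in }[b_1-D',\,b_2+D'].$$

For a constraint this is immediate. For $z.\chi$, apply the induction hypothesis to $\chi$ with $z^\pm=\tau_k$. An edge of $\chi$ from $x$ to $z$ or to $T$ yields an edge of $\psi$ from $x$ to $T$, and the other edges leaving $x$ are edges of $\psi$.

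By hypothesis, $(\ast)$ fails for $k=i$. It therefore suffices to treat a formula $\psi$ whose main operator is temporal.

*Step 1: zones.* Choose indices $\ell<b_1-D'$ and $h>b_2+D'$ so that no clock coordinate of $\nu$ or $\nu'$ has its index within $D'$ of $\ell$ or $h$. There are at most $2d$ clock coordinates, so we can also ensure that $b_1-D<\ell-D'$ and $h+D'<b_2+D$.

The *zone* of a critical row consists of its blocks $\ell,\dots,h$. Position $i$ lies in no zone, and $(\ast)$ fails outside the zones. Hence all top subformulae agree under $\nu$ and $\nu'$ after the last zone. This agreement propagates backwards over every position outside the zones.

It remains to carry the agreement across a non-empty zone, say in row $r'$, from the first position $j$ after the zone to the first position of the zone. By uniformity, $j$ lies in block $h+1$ of row $r'$.

Call the clocks bound within $\psi$ *inner* and the others *outer*. Since $\psi$ is temporal, rule 4 gives the following.

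$(\dagger)$ If $\psi$ has an edge $T\to y$ of weight $\mathrm{row}(y^-)-r'$, then $y^-$ is linked to $u$. Its index is therefore outside $[\ell-D',h+D']$.

*Step 2: constraints in the zone.* A constraint on an inner clock frozen in the zone has a fixed value throughout the zone, because less than one time unit elapses. A lower bound on an outer clock is constant on the zone by $(\dagger)$. An upper bound on an outer clock can only turn from true to false. By the choice of $\ell$ and $h$, it is constant on each of these two blocks, with the same values under $\nu$ and $\nu'$.

So there are vectors $\alpha_\ell$ and $\alpha_h$, common to $\nu$ and $\nu'$, that describe the constraints in blocks $\ell$ and $h$. At every position of the zone the actual vector $\alpha$ satisfies $\alpha_h\le\alpha\le\alpha_\ell$.

*Step 3: values at the exit.* Let $\chi$ be a subformula inside a freeze quantifier of $\psi$, so that its freeze depth is at most $e-1$. Evaluate it at $j$, with all inner coordinates in the time span of the zone. The inner coordinates and $T$ lie in one row, so they are not linked to each other. The induction hypothesis gives three facts.

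(a) The value does not depend on any inner $z^+$. Indeed, an edge from $z$ to an outer clock $y$ yields an edge $T\to y$ of $\psi$, so $(\dagger)$ applies.

(b) The value is unchanged when an inner $z^-$ moves within block $\ell$, or within block $h$. This follows from the choice of $\ell$ and $h$.

(c) If all inner coordinates have index $\ell$ or $h$, the value is the same under $\nu$ and $\nu'$. Indeed, their indices and that of $T$ lie outside $[b_1-D',b_2+D']$, and outer coordinates linked to $u$ in $\chi$ are linked to it in $\psi$.

*Step 4: two approximations.* Divide the zone into two parts and modify the evaluation as follows. In the first part, constraints take the values $\alpha_\ell$ and freeze quantifiers store $r'+\theta_\ell$. In the second part, constraints take the values $\alpha_h$ and freeze quantifiers store $r'+\theta_h$. From $j$ onwards, use the true semantics.

If the parts are blocks $\ell,\dots,h-1$ and block $h$, then constraints only become truer and stored values only become earlier. By (a) and monotonicity, this evaluation bounds the true one from above.

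If the parts are block $\ell$ and blocks $\ell+1,\dots,h$, then constraints only become less true. Each stored value either becomes later or moves within block $\ell$ or $h$. By (a), (b) and monotonicity, this evaluation bounds the true one from below.

In both divisions, each part has the idempotent type of the row. Moreover, the result is determined by the two types, by $\alpha_\ell,\alpha_h$, and by the values at $j$. To see this, apply the type of the second part with $\alpha_h$, once for each possible number of inner clocks frozen in the first part. Then apply the type of the first part with $\alpha_\ell$.

The upper and lower bounds therefore coincide at the start of the zone. The values at $j$ that they use are the same under $\nu$ and $\nu'$, by (c) and the agreement of the top subformulae at $j$. So the top subformulae agree at the start of the zone. ∎

We now use the following theorem of Jecker [11]. *Over a monoid of maps on $N$ points, every word of length $(B\,N^{4N})^{N+1}$ contains $B$ consecutive non-empty factors whose products are the same idempotent.* We apply it with

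$$B=(2d+1)(2D_d+1),\qquad N=\big(2(d+1)W+1\big)\,2^{2n+1},\qquad R=(B\,N^{4N})^{N+1}.$$

Fix a subformula $x_m.\chi$ and a valuation $\nu$ of $x_1,\dots,x_{m-1}$. Call a time interval $J$ *safe* if, at every position with time in $J$ where $x_m.\chi$ holds, $\chi$ also holds with $x_m^+$ and $x_m^-$ set to the first and last time stamps in $J$. Subintervals of safe intervals are safe. So is any interval containing at most one time stamp.

**Lemma 7.** *Every row can be divided into at most $2R$ safe intervals.*

*Proof.* Divide row $r$ greedily from the left into half-open safe intervals, each containing as many time stamps as possible. The union of two consecutive intervals is unsafe. If there are at least $2R$ intervals, we obtain $R$ adjacent unsafe intervals.

To each of these assign the tuple of the types of its translates in the rows within distance $(d+1)W$ of $r$. Such a tuple is a map on at most $N$ points. Jecker's theorem gives $\theta_0<\dots<\theta_B$ for which all these rows are uniform and every block of row $r$ is unsafe.

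Choose $b$ with $D_d\le b<B-D_d$ at distance more than $D_d$ from the indices of all coordinates of $\nu$. Let $i$ be a position in block $b$ of row $r$ where $x_m.\chi$ holds. The coordinates $x_m^+$, $x_m^-$ and $T$ lie in one row and are not linked. By Lemma 6 we may move $x_m^+$ to the first time stamp of the block, and then $x_m^-$ to the last. So the block is safe, a contradiction. ∎

**Lemma 8.** *There is a computable $K\le2^{2^{\mathrm{poly}(n,d,\log M)}}$ such that every model $\rho$ of $\varphi$ has a partition $\Pi$ with $\rho\models_\Pi\varphi$, in which each cell lies in one row and each row has at most $K$ cells.*

*Proof.* Let $\Pi_0$ be the partition into rows. We obtain $\Pi_m$ by refining $\Pi_{m-1}$. In row $r$, add the cuts of Lemma 7 for every subformula $x_m.\chi$ and every valuation that assigns to each $x_j$, $j<m$, a cell of $\Pi_j$ from a row at most $r$.

Cells from rows before $r-M$ give every constraint the same value from row $r$ onwards, so one representative of them suffices. If $K_m$ bounds the number of cells per row in $\Pi_m$, we can thus take

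$$K_m=K_{m-1}+2Rn\big((M+1)K_{m-1}+1\big)^{d}.$$

Since $\log R$ is singly exponential, so is $\log K_d$.

Structural induction now shows that a subformula which is true under such a valuation stays true when every quantifier $x_m.$ is rounded using $\Pi_m$. The freeze case is exactly safety. Refining all the partitions to $\Pi=\Pi_d$ preserves truth. ∎

### 3.3 From $\mathrm{TPTL}^{np}$ to Timed Automata

The automaton guesses where cells start. A cell is *live* if it is the current cell or its last event is at most $M$ time units old. The automaton has $K'=(M+2)K$ slots for live cells, and blocks if it needs more. Each slot has two clocks, measuring the time since the first and the latest event of its cell.

These clocks determine all constraints of the cell semantics. For the current cell, lower bounds are false. For a cell that is no longer live, upper bounds are false and lower bounds are true.

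Given this information, $\rho\models_\Pi\varphi$ is checked by the usual alternating automaton of a temporal formula. Its states consist of a subformula and, for each clock in scope, a slot or the value "old". No branch may remain in an Until forever. There are $O(n(K'+1)^d)$ states.

Remove alternation by the subset construction, with breakpoints for infinite words [15]. The resulting timed automaton accepts only models of $\varphi$, by monotonicity. It accepts all of them, by Lemma 8.

#### 3.3.1 Worst Case Complexity

The number of clocks and the number of bits in a location are doubly exponential. So a state of the region automaton [1] has doubly exponential size. Exploring the region automaton on the fly, with the usual test for non-Zenoness, proves the upper bound in Theorem 5. As $\mathrm{TPTL}^{np}$ is closed under negation, the same bound holds for model checking timed automata.

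## 4 Expressiveness of $\mathrm{TPTL}^{np}$

This section allows past modalities and arbitrary first-order quantification. It is independent of Section 3.

**Theorem 9.** *The logics $\mathrm{FO}^{np}$ (with at most one free variable), $\mathrm{TPTL}^{np}$+Past and MITL+Past with rational constants are effectively equally expressive.*

By Remark 2 and Proposition 4, it remains to translate $\mathrm{FO}^{np}$ into MITL+Past. The translation introduces fractional constants. It therefore does not conflict with the separations for integer constants in [13, 14].

### 4.1 Definable Relations

Let $\mathcal L$ be first-order logic with letters and $<$, in which $\mathsf U_I$ and $\mathsf S_I$ may also be applied to unary formulae, for bounded non-singular $I$. A relation is *definable* if an $\mathcal L$-formula defines it. By Kamp's theorem [12], every unary first-order formula over $<$ and monadic predicates has an equivalent in LTL with strict Until and Since. Applied from the inside out, this translates unary $\mathcal L$-formulae into MITL+Past.

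To avoid boundary cases we work with *bi-infinite* words, indexed by $\mathbb Z$, whose time stamps are unbounded in both directions. This loses nothing. Pad a word with a fresh letter on the left, and also on the right if it is finite. Relativise the given $\mathrm{FO}^{np}$ formula to the original positions, which changes no edges. Suppose the result is equivalent to $\chi\in\mathcal L$ on all bi-infinite words.

Choose the delays in the padding, including those next to the original word, larger than all constants of $\chi$. Modal subformulae of $\chi$ are then false on the padding, and at original positions they inspect only original positions. All predicates are thus constant on the padding. The composition theorem for ordered sums now removes the padding from each first-order layer of $\chi$.

The relations $\tau_y-\tau_x\lhd0$ are definable, since a zero delay is expressed by $(\bot\,\mathsf U_{[0,1]}\top)\wedge\neg(\bot\,\mathsf U_{(0,1]}\top)$.

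### 4.2 Terms and Sparse Sets

A definable set is *recurrent* if it is unbounded in both directions in every word. The *basic maps* on positions are the following.

- $x\mapsto x+1$ and $x\mapsto x-1$, of weight $\circ$.
- For recurrent $P$, the maps $\mathrm{next}_P(x)=\min\{y\ge x:y\in P\}$ and $\mathrm{prev}_P(x)=\max\{y\le x:y\in P\}$, of weight $\circ$.
- $\mathrm{sh}_{\lhd c}(x)=\max\{y:\tau_y-\tau_x\lhd c\}$, of weight $[c]$.

A *term* is a composition of basic maps, and its weight is the sum of their weights. Terms are monotone and unbounded in both directions. Terms of weight $\circ$ are definable.

**Lemma 10.** *For each term $f$ there is a term $f^*$ of opposite weight such that $y>f(x)$ iff $x\le f^*(y)$.*

*Proof.* Put $f^\sharp(y)=\max\{x:f(x)\le y\}$ and $f^*(y)=f^\sharp(y-1)$. Since $(g\circ f)^\sharp=f^\sharp\circ g^\sharp$, it suffices to compute $f^\sharp$ for basic maps. The operation exchanges $+1$ and $-1$, and

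$$\mathrm{next}_P^\sharp=\mathrm{prev}_P,\qquad \mathrm{prev}_P^\sharp(y)=\mathrm{next}_P(y+1)-1,$$
$$\mathrm{sh}_{\le c}^\sharp(y)=\mathrm{sh}_{<-c}(y+1),\qquad \mathrm{sh}_{<c}^\sharp(y)=\mathrm{sh}_{\le-c}(y+1).\qquad∎$$

A definable set is *$\delta$-separated* if, in every word, its distinct elements are at least $\delta$ time units apart. It is *sparse* if it is a finite union of sets that are $\delta$-separated for some rational $\delta>0$.

The *error* of a basic map $b$ at $x$ is $|\tau_{b(x)}-\tau_x-c|$, where $c$ is the weight of $b$ and $\circ$ counts as $0$. A large error can occur only next to a large gap:

$(\ddagger)$ For each basic map $b$ and rational $\varepsilon>0$, there is an $\varepsilon$-separated set $G(b,\varepsilon)$ that contains $b(x)$ whenever the error at $x$ is at least $\varepsilon$.

For $\mathrm{prev}_P$, take $P\wedge\neg(\top\,\mathsf U_{[0,\varepsilon)}P)$. For $x-1$ and the shifts, take the same set with $P=\top$. For $\mathrm{next}_P$ and $x+1$, take the mirror images.

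**Lemma 11.** *If $E$ is sparse and $f$ is a term, then $f(E)$ is sparse, and the relations $x\in E\wedge y=f(x)$ and $y\in E\wedge y\le f(x)$ are definable.*

*Proof.* The second relation reduces to the first by Lemma 10. For the other claims, composition and union allow us to assume that $f$ is basic and $E$ is $\delta$-separated.

Only shifts with $c\neq0$ need an argument for definability. It suffices to define $x\in E\wedge\tau_y-\tau_x\lhd c$. Suppose $c>0$. The inequality holds when $y\le x$. For $y>x$, let $N(y)$ be the number of $e\in E$ with $e<y$ and $\tau_y-\tau_e\lhd c$. The inequality holds iff the positions $x,\dots,y-1$ contain at most $N(y)$ elements of $E$.

Partition $\{t\ge0:t\lhd c\}$ into finitely many non-singular rational intervals $I$ shorter than $\delta$. Each of them accounts for at most one element of $E$. So $N(y)$ is the number of $I$ for which $\top\,\mathsf S_I\,E$ holds at $y$. It is bounded, and the comparison is definable. The case $c<0$ follows by negation and mirror symmetry.

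The set $f(E)$ is now definable. Its elements outside $G(f,\delta/4)$ arise with error less than $\delta/4$, and so form a $\delta/2$-separated set. Hence $f(E)$ is sparse. ∎

The next lemma is the point at which non-punctuality is used.

**Lemma 12.** *If the weight of a term $f$ is not $0$, then $\{x:x\le f(x)\}$ is definable.*

*Proof.* Weight $\circ$ is immediate. By Lemma 10 we may otherwise assume that the weight $s$ is negative. Write $f=b_m\circ\dots\circ b_1$ and put $\varepsilon=|s|/m$. We claim that $x\le f(x)$ iff

$$\bigvee_{j=1}^m\exists e\in G(b_j,\varepsilon)\ \Big(e\le b_j\cdots b_1(x)\ \wedge\ x\le b_m\cdots b_{j+1}(e)\Big).$$

The formula implies $x\le f(x)$ by monotonicity. Conversely, if $x\le f(x)$ then $\tau_{f(x)}-\tau_x\ge0$, so the $m$ errors along the computation of $f(x)$ add up to at least $|s|$. Some step $j$ has error at least $\varepsilon$. By $(\ddagger)$, $e=b_j\cdots b_1(x)$ is a witness.

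The displayed formula is definable by Lemma 11. ∎

### 4.3 Proof of Theorem 9

We prove the following by induction. Every $\mathrm{FO}^{np}$ formula $\psi$ is equivalent to a positive Boolean combination of

- definable relations of arity at most one, and
- inequalities $y\le f(x)$, where $x,y$ are distinct variables and $f$ is a term whose weight labels an edge $x\to y$ of $\psi$.

With at most one free variable there are no such inequalities, and the theorem follows.

The atoms $x<y$ and $\tau_y-\tau_x\lhd c$ are $x\le y-1$ and $y\le\mathrm{sh}_{\lhd c}(x)$. Conjunction is immediate, and negation is Lemma 10. For $\exists z$, pass to disjunctive normal form. It suffices to treat

$$\exists z\,\Big(z\in P\wedge\bigwedge_i z\le f_i(x_i)\wedge\bigwedge_j y_j\le g_j(z)\Big)$$

with $P$ definable. The inequalities confine $z$ to an interval $J$.

Enlarge $P$ to a recurrent set $P'$ by adding all positions that lie after every element of $P$ or before every element of $P$. Then $P$ meets $J$ iff the following three conditions hold:

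1. $P$ is non-empty.
2. Each inequality on its own is satisfied by some element of $P$.
3. $P'$ meets $J$.

Necessity is clear. For sufficiency, suppose that a point of $P'\cap J$ lies after all of $P$. An element of $P$ that satisfies the strongest lower bound (any element, if there is no lower bound) then lies in $J$. The other case is symmetric.

Condition 1 is definable. Condition 2 is a conjunction of definable unary relations. Indeed, some $z\in P$ has $z\le f_i(x_i)$ iff $P$ is unbounded below or its least element satisfies the inequality. That element forms a sparse set, so Lemma 11 applies. Lower bounds are treated using the greatest element.

For condition 3, the best choice of $z$ is the last element of $P'$ that meets all upper bounds. So the condition is equivalent to

$$\bigwedge_{i,j}\ y_j\le g_j\big(\mathrm{prev}_{P'}(f_i(x_i))\big).$$

This also holds when one of the two families is empty, as $P'$ is recurrent. The weight of each new term is the sum of the weights of $f_i$ and $g_j$, which labels an edge $x_i\to y_j$ of the quantified formula. If $x_i$ and $y_j$ are distinct variables, the conjunct has the required form. If they coincide, the weight is not $0$ by non-punctuality, and the conjunct is definable by Lemma 12. All steps are effective. ∎

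### 4.4 Consequences and Optimality

**Corollary 13.** *Formulae of $\mathrm{FO}^{np}$ and $\mathrm{TPTL}^{np}$+Past translate effectively into timed automata. Satisfiability and model checking are decidable for both logics, and are not elementary.*

*Proof.* MITL+Past translates effectively into timed automata over finite and infinite timed words [2, 3, 9], and both logics are closed under negation.

For the lower bound, we reduce from first-order logic over untimed words, which is non-elementary [17]. A similar reduction is used for discrete time in [4]. Require consecutive events to be at least one time unit apart, and take a sentence in negation normal form. Simulate its quantifiers by freezing at some or at all positions. Return to a stored position $x$ by $-\varepsilon\le T-x\le\varepsilon$. Test that the current position is after $x$ by $T-x\ge1-\varepsilon$, and that it is not before $x$ by $T-x\ge-\varepsilon$. Every constraint has weight $\varepsilon$ modulo $1$, so the formula is non-punctual for small $\varepsilon$, as in Proposition 3. ∎

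Together with Proposition 3, this shows that every FO property $\varphi$ lies between two MITL+Past properties, $\varphi^{-\varepsilon}$ and $\varphi^{\varepsilon}$, for all sufficiently small rational $\varepsilon>0$.

Finally, cancellation cannot be tolerated in general. Let $C$ be a finite set of non-zero rationals, and let $d\ge1$. A *$(C,d)$-modality* is a unary FO formula of quantifier depth at most $d$ over predicate variables. It must be in negation normal form, with constraints occurring only positively, as $\tau_y-\tau_z\lhd c$ with $c\in C\cup\{0\}$. Let $\mathrm{TL}(C,d)$ be LTL with past, extended by all these modalities. They may be nested and negated freely.

**Theorem 14.** *Satisfiability of $\mathrm{TL}(C,d)$ is decidable iff no non-empty sequence of at most $2^d$ elements of $C$, with repetitions allowed, has sum $0$.*

If there is no such sequence, then $\mathrm{TL}(C,d)$ is contained in $\mathrm{FO}^{np}$. The converse is proved in Appendix B.

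For $d=1$ and $C=\{u,-l\}$ with $u,l>0$, the criterion is $u\neq l$, as for MITL. It holds for every $d$ exactly when all elements of $C$ have the same sign, which is the unilateral case.

## 5 Discussion and Conclusion

Singular intervals, adjacent intervals and the two-clock counterexample of [13] are all instances of a chain of constraints whose constants cancel. Excluding such chains is enough for decidability, with any number of clocks, with past, and with first-order quantification. In expressive power, MITL+Past with rational constants is complete for this class. The gain from several clocks is in succinctness, and it is paid for in complexity.

Definition 1 is syntactic. Theorem 14 shows that it is sharp in terms of constants and depth, but an individual formula with a cancelling chain may still be harmless.

Three questions remain open: (i) the exact complexity of $\mathrm{TPTL}^{np}$ for a fixed number of clocks, since our lower bound uses unboundedly many; (ii) the analogue of Theorem 9 in the continuous semantics; and (iii) a corresponding condition for alternating timed automata with resets on cycles, where chains have unbounded length.

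## A Proof of Hardness in Theorem 5

We are given $n\ge1$ in unary and a deterministic Turing machine. Put $L=2^n$. It is 2EXPSPACE-hard to decide whether the machine accepts from a blank circular tape of $2^{L+1}$ cells. We may assume that it accepts at cell $0$.

An *address* is a word $a_0\cdots a_L$ of bits, read as a number modulo $2^{L+1}$. A *tile* is a triple $p=(p_{-1},p_0,p_1)$ of cell contents, and $\mathrm{val}(p)$ is the content of the middle cell one step later. The alphabet consists of the tiles, the bits $0,1$, and a marker. Each marker starts a *frame*, which encodes one step of the machine. An address will be decoded by a sequence of shifts and roundings that narrows down a time interval.

### A.1 The Encoding

Put $\gamma=8L$. Let $\Omega$ be an integer greater than $(L+3)(\gamma+1)$ and $2^d$, where $d=O(n)$ is the freeze depth of the formula below. Let $\Lambda$ be a sufficiently large constant multiple of $\Omega$, and put $\Theta=(2n+6)\Lambda$. For *levels* $0\le j\le n+2$, define

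$$H(j,\mathrm{lo})=3(j+1)\Theta+(2j+1)\Lambda .$$

Put $H(j,\mathrm{up})=H(j,\mathrm{lo})+\Lambda$, except that $H(n+2,\mathrm{up})=H(n+2,\mathrm{lo})$.

The *stages* $0,\dots,L+1$ have levels $j(0)=0$, $j(L)=1$ and $j(L+1)=n+2$. For $0<t<L$, put $j(t)=n+1-v_2(t)$, where $v_2$ is the 2-adic valuation.

Fix a frame starting at time $s$, an address $a$, and $k\in\{\mathrm{lo},\mathrm{up}\}$. Write $H_t=H(j(t),k)$, and start from $H_{-1}=0$ and $w_{-1}=s$. The *threshold* of stage $t$ is

$$\theta_t=w_{t-1}+H_t-H_{t-1}+\begin{cases}-1&k=\mathrm{lo},\\+1&k=\mathrm{up}.\end{cases}$$

For $t\le L$, let $y<\theta_t\le y'$ be the times of two consecutive $a_t$-events. Put $w_t=y'$ for lo, and $w_t=y$ for up. Let $X(s,a)$ be the set of tiles occurring in the closed interval from the lo threshold to the up threshold of stage $L+1$.

We impose four conditions.

**(C1)** The word starts with a marker and has finitely many markers. Consecutive markers are between $\Theta-1$ and $\Theta+1$ apart. From each marker until $H(n+2,\mathrm{lo})+4\Theta$ time units later, every event is followed within time $\gamma$ by a $0$ and by a $1$.

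**(C2)** Every $X(s,a)$ is non-empty.

**(C3)** For consecutive frames $s,s'$ and $\Delta\in\{-1,0,1\}$, if $p\in X(s,a+\Delta)$ and $q\in X(s',a)$, then $q_\Delta=\mathrm{val}(p)$.

**(C4)** In the first frame, every tile in $X(s,a)$ is the triple of initial contents around cell $a$. In the last frame, every tile in $X(s,0)$ has an accepting value.

Condition (C1) is in MITL. It ensures that $y$ and $y'$ exist and lie within $\Omega$ of the *nominal time* $s+H_t$. If all four conditions hold, induction on frames shows that the tiles describe the computation, so the machine accepts.

Conversely, suppose that the machine accepts. Start frames at consecutive multiples of $\Theta$. For bit strings $u$, choose closed intervals $I_u=[\lambda_u,\mu_u]\subset(0,\frac12)$ such that $I_{u0}$ and $I_{u1}$ are disjoint and interior to $I_u$. For each frame and each $u$ of length $t+1\le L+1$, put the last bit of $u$ at the two times

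$$s+H(j(t),\mathrm{lo})+(L+1-t)+\lambda_u\qquad\text{and}\qquad s+H(j(t),\mathrm{up})-(L+1-t)+\mu_u .$$

Put the correct tile for $a$ at $s+H(n+2,\mathrm{lo})$ plus the midpoint of $I_a$. Nominal times of different frames, levels or kinds are distinct multiples of $\Lambda$, apart from the shared one at level $n+2$. Put both bits at each integer time farther than $L+2$ from all nominal times, continuing beyond the range in (C1).

By induction on $t$, the two values $w_t$ are the displayed times for $u=a_0\cdots a_t$. Hence $X(s,a)$ contains exactly the correct tile, and all four conditions hold.

### A.2 The Formula

Each of (C2)–(C4) is a conjunction of polynomially many statements that forbid a *violation* at the relevant frames. A violation asserts that there are addresses $a,a'$, accepted by a fixed finite automaton reading pairs of bits, with one of two properties:

- *Positive:* given tiles belong to $X(s,a)$ and $X(s',a')$.
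- *Negative:* $X(s,a)$ is empty.

For statements about one frame, omit $s'$ and $a'$. We express each violation, assuming (C1), by a closed formula.

**One-sided checks.** At each stage, guess a pair of consecutive $a_t$-events, with times $y,y'$, and compute thresholds from the guessed values.

For a positive violation, check only $\theta_t\le y'$ for lo, and $y<\theta_t$ for up. By monotonicity, the resulting final interval is contained in the true one. For a negative violation, check only the opposite inequalities, namely $y<\theta_t$ for lo and $\theta_t\le y'$ for up. The resulting interval then contains the true one. The true pairs are a valid guess in both cases, so these checks are exact.

All $H(j,k)$ are multiples of $\Omega$. Therefore all these constraints, including the final test for the presence or absence of a tile, have weight $+1$ modulo $\Omega$ in the positive case and $-1$ in the negative case.

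**Bisection.** We verify the $L$ steps by Savitch's doubling technique [16]. Freeze $s$ in $x_0$ and $s'$ in another clock. Then process the levels $0,\dots,n+1$ in order.

At each level, guess the bits and the automaton state of one stage. Also freeze its pairs $y,y'$, each constrained to lie within about $2\Omega$ of its nominal time. The nominal times increase from level to level. Within a level they increase in the order $(s,\mathrm{lo}),(s,\mathrm{up}),(s',\mathrm{lo}),(s',\mathrm{up})$. So $\mathsf F$ and $\mathsf U$ suffice to find these events.

Check level $0$ against the frame starts and the initial state. Check level $1$ against the accepting states and the tile condition. After each of the levels $2,\dots,n$, choose universally the left or the right half of the remaining stages.

At level $n+1$ the stage is odd. Its left neighbour belongs to the last level at which the right half was chosen, or to level $0$ if there is none. Its right neighbour is determined symmetrically, with level $1$ as the default. Check both steps, testing each inequality at the event of level $n+1$ that it mentions.

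**Storing choices.** To keep the formula polynomial, we store the constantly many bits chosen at each level in clocks. A bit is stored in a clock $m$ by freezing an event in one of two windows, under $\mathsf F$ for a guess and under $\mathsf G$ for a universal choice. The windows have length about $\Omega$, are about $4\Omega$ apart, and lie in the unused time between levels. Both contain events by (C1).

The bit is read by $\mathsf F(T-x_0\le A\wedge T-m\ge A')$, or by the formula with both inequalities reversed, where $A$ is beyond all levels and within the range of (C1). This compares $m-x_0$ with $A-A'$ up to an error of $\gamma$. All case distinctions above are positive Boolean combinations of such tests and have polynomial size. The formula for the next level occurs only once.

The constants used for windows and for reading bits are multiples of $\Omega$ that can be changed by $\pm1$ without effect. We choose the changes so that, in negation normal form, all constraints of a violation formula have the same weight $\eta\in\{1,-1\}$ modulo $\Omega$. Up to sign, every edge then has weight $m\eta$ modulo $\Omega$ with $1\le m\le2^d<\Omega$, which is not $0$.

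The whole formula is thus non-punctual, has polynomial size, and is satisfiable iff the machine accepts. ∎

## B Proof of Undecidability in Theorem 14

Let $c_1+\dots+c_m=0$ with $c_i\in C$ and $m\le2^d$. We may assume $c_1=c>0$. Consider the statement that there are positions $x=x_0,x_1,\dots,x_m=x$ with $\tau_{x_i}-\tau_{x_{i-1}}\le c_i$ for all $i$. By repeated bisection it can be written with quantifier depth at most $d$. As the constants sum to $0$, all the inequalities must be equalities.

Adding the test $Q(x_1)$ gives a modality $A^+(Q)$, which implies that $Q$ holds at time $\tau_x+c$. Moving $c_1$ to the end of the sequence and testing $Q(x_{m-1})$ gives a modality $A^-(Q)$, which implies that $Q$ holds at time $\tau_x-c$. The converse implications hold whenever there are events at all the intermediate times.

We reduce from the undecidable problem of tiling some finite rectangle, given horizontal and vertical compatibility relations and the tiles allowed on each border. The letters are the tiles, a separator $\#$ and a blank. We require the following.

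- Ignoring blanks, the word is $\#\,r_1\,\#\cdots\#\,r_k\,\#$, where the non-empty rows $r_i$ satisfy the horizontal and border conditions. This is expressible in LTL with past.
- Non-blank events have distinct time stamps. This uses the constant $0$.
- Each $\#$ except the last satisfies $A^+(\#)$, and has no later $\#$ at distance less than $c$.
- Each tile outside the last row satisfies $A^+(\text{a vertically compatible tile})$.
- Each tile outside the first row satisfies $A^-(\text{a tile})$.

In any model, translation by $c$ is an order-preserving bijection between consecutive rows, so the model describes a tiling. Conversely, given a tiling, place its rows at intervals of $c$, starting sufficiently late. Add blanks at those of the finitely many intermediate times that carry no event yet. For infinite words, append a non-Zeno sequence of blanks. The result is a model. ∎
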